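\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{qu}{Question}
\newtheorem{co}{Comment}
\newtheorem{defn}{Definition}
\newtheorem{notation}{Notation}

\newcommand\dref[1]{Definition~\ref{defn:#1}}
\newcommand\tref[1]{Theorem~\ref{thm:#1}}
\newcommand\lref[1]{Lemma~\ref{lem:#1}}
\newcommand\coref[1]{Comment~\ref{co:#1}}
\newcommand\qref[1]{Question~\ref{qu:#1}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\EE{\mathbb{E}}
\newcommand\eps{\varepsilon}
\newcommand\ph{\varphi}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}
\title{Nonintersecting splitting $\sigma$-algebras\\ in every $K$ transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A factor of an ergodic transformation splits if it has an independent Bernoulli complement. Two splitting factors with trivial intersection force the transformation to be $K$, and Kalikow found such a pair in one non-Bernoulli example, the $T,T^{-1}$ transformation. We show that every $K$ transformation has such a pair. More generally, a factor is the intersection of two splitting factors exactly when the transformation is relatively $K$ over it. One of the two factors can be given in advance, and it need not split: for every nontrivial proper factor $F$ of a $K$ transformation, of finite or infinite entropy, some splitting factor meets $F$ trivially and generates the whole $\sigma$-algebra together with $F$. In finite entropy we determine all the entropies that this second factor can have. The characterization of the $K$ property extends to free actions of countable amenable groups.
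\end{abstract}

\section{Introduction}

\begin{notation}
$T$ is an invertible ergodic measure preserving transformation of a Lebesgue probability space $(\Omega,A,\mu)$. Its entropy may be infinite. A \emph{factor} is a complete sub $\sigma$-algebra $F$ of $A$ with $TF=F$, and it is \emph{proper} if $F\ne A$. We write $h(F)$ for the entropy of $T$ on $F$, and $h(F|Y)$ for its entropy relative to a factor $Y$. The join of independent factors $F$ and $C$ is written $F\otimes C$.
\end{notation}

\begin{defn}
A factor is \emph{Bernoulli} if it is generated by an independent process $(b\circ T^n)_{n\in\ZZ}$. The trivial factor counts as Bernoulli. A factor $D$ \emph{splits in} a factor $C$ if $C=D\otimes B$ for some Bernoulli factor $B$. It \emph{splits} if it splits in $A$.
\end{defn}

\begin{defn}
For a factor $Y$, the \emph{relative Pinsker algebra} $\Pi(Y)$ is the largest factor whose entropy relative to $Y$ is $0$. We call $T$ \emph{relatively $K$ over $Y$} if $\Pi(Y)=Y$. For trivial $Y$ these are the Pinsker algebra $\Pi$ and the $K$ property.
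\end{defn}

Every splitting factor contains $\Pi$, so only a $K$ transformation can have two splitting factors with trivial intersection. Thouvenot \cite{Th} asked whether the intersection of two splitting factors always splits in each of them. That would have made every such transformation Bernoulli. Kalikow \cite{Ka} gave a counterexample. He showed that two splitting factors of the $T,T^{-1}$ transformation, one essentially due to Thouvenot and the other due to Hoffman \cite{Ho}, have trivial intersection. His proof works with the random walk and the scenery of that particular example.

Since then Austin \cite{Au} has proved that every ergodic transformation has splitting factors of arbitrarily small entropy. He cites Kalikow's example as evidence that these factors are not canonical. As Benzoni \cite{Be} observes, iterating Austin's theorem gives an infinite decreasing sequence of splitting factors with intersection $\Pi$. Any two terms of that sequence are nested, however, so the following question remains.

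\begin{qu}\label{qu:main}
Which transformations have two splitting factors with trivial intersection? More generally, which factors are intersections of two splitting factors?
\end{qu}

We show that the evident necessary condition is sufficient.

\begin{theorem}\label{thm:char}
A factor $Y$ is the intersection of two splitting factors if and only if $T$ is relatively $K$ over $Y$. In particular, $T$ has two splitting factors with trivial intersection if and only if $T$ is $K$. If $\Pi(Y)=Y\neq A$, there are continuum many splitting factors any two of which intersect in $Y$.
\end{theorem}

Thus the answer to Thouvenot's question is negative in every non-Bernoulli $K$ transformation. It is negative even in a Bernoulli shift, because Ornstein \cite{O3} constructed a Bernoulli shift that is relatively $K$ over a factor that does not split (see also \cite{Le}).

\tref{char} comes from a stronger statement, in which both factors are given and we move one of them by an arbitrarily small amount.

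\begin{defn}
$G$ is the group of invertible measure preserving transformations that commute with $T$, with the weak topology. $G_Y$ is the closed subgroup of those that fix every set of the factor $Y$ modulo null sets. These groups are Polish. A subset is \emph{residual} if it contains a dense $G_\delta$.
\end{defn}

\begin{theorem}\label{thm:generic}
Let $F$ be any proper factor, let $C$ be a proper splitting factor, and let $Y\subset C$ be a factor. Then
\[
F\cap\ph C=F\cap\Pi(Y)
\]
for a residual set of $\ph\in G_Y$.
\end{theorem}

Each $\ph C$ splits and contains $\Pi(Y)$, so the intersection could not be smaller. There is no hypothesis on entropy. For instance, $A$ may be a two point extension of $F$ while $C$ has nearly full entropy. We can also make the join as large as possible at the same time.

\begin{theorem}\label{thm:comp}
Let $Y\subset F$ be factors with $F\ne A$ and $h(F|Y)>0$. Then there is a splitting factor $C\supset Y$ with
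\[
F\cap C=F\cap\Pi(Y)\qquad\text{and}\qquad F\vee C=A.
\]
We may prescribe $h(C|Y)$ to be any $s$ with $h(A|F)<s<h(A|Y)$. If $h(A|Y)=\infty$ we may also prescribe $s=\infty$.
\end{theorem}

In particular, in the lattice of factors of a $K$ transformation every nontrivial proper factor has a complement that splits. In finite entropy the range in \tref{comp} misses only an endpoint, and we can say when that endpoint occurs.

\begin{theorem}\label{thm:range}
Let $T$ be $K$, with finite entropy $h$.

\noindent (a) Let $F$ be a nontrivial proper factor. There is a splitting factor $C$ with $h(C)=s$, $F\cap C$ trivial and $F\vee C=A$ if and only if one of the following holds:
\begin{itemize}
\item $h-h(F)<s<h$;
\item $s=h-h(F)$, $F$ is Bernoulli, and $A=F\otimes C'$ for some factor $C'$.
\end{itemize}

\noindent (b) Suppose $T$ is not Bernoulli. There are splitting factors $C_1,C_2$ with trivial intersection and with $h(C_1)=a$, $h(C_2)=b$, $h(C_1\vee C_2)=c$ if and only if $\max(a,b)<c<a+b$ and $c\le h$.
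\end{theorem}

The deep results behind Theorems \ref{thm:char}--\ref{thm:comp} are Austin's theorem and Ornstein's isomorphism theorem. Category arguments are familiar in this subject; one that also starts from Austin's theorem is in \cite{AGTW}. What we add is a way of perturbing a splitting factor so as to destroy what it shares with $F$. The perturbation exchanges two Bernoulli processes at rare times that are hidden from both factors.

We have five things to do.
\\1) Define the perturbations (Section \ref{sec:def}).
\\2) Find a Bernoulli factor in which to hide the rare times (Section \ref{sec:sep}).
\\3) Prove Theorems \ref{thm:generic} and \ref{thm:char} (Section \ref{sec:int}).
\\4) Prove Theorems \ref{thm:comp} and \ref{thm:range} (Sections \ref{sec:gen} and \ref{sec:range}).
\\5) Carry the intersection theorem over to amenable groups (Section \ref{sec:am}).

\section{General Theory}\label{sec:theory}

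This section collects known facts. We use freely the basic properties of relative entropy, including its continuity along increasing joins and the addition formula $h(F'|Y)=h(F|Y)+h(F'|F)$ for $Y\subset F\subset F'$. A product of Bernoulli factors is Bernoulli, so a factor that splits in a splitting factor splits. Each factor $Z$ is given by a factor map $\pi_Z$ onto a standard Borel system $\Omega_Z$, whose transformation we also call $T$. Any result about $A$ may therefore be applied inside a factor. We call $Z$ \emph{aperiodic} if $T$ is aperiodic on $\Omega_Z$. By ergodicity this is the same as $Z$ being nonatomic.

\begin{theorem}[Austin {\cite[Theorem A]{Au}}]\label{thm:austin}
If $Y\subset C$ are factors and $\eta>0$, there is a factor $D$ with $Y\subset D\subset C$ and $h(D|Y)<\eta$ that splits in $C$.
\end{theorem}

\begin{theorem}[Ornstein \cite{O1,O2}]\label{thm:orn}
Bernoulli shifts of equal entropy, finite or infinite, are isomorphic.
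\end{theorem}

So if the entropy of a Bernoulli factor is written as a finite or countable sum $\sum t_i$, that factor is an independent join of Bernoulli factors with entropies $t_i$. Bernoulli factors of equal entropy can be generated by independent processes with the same law.

\begin{theorem}[Rokhlin; see {\cite[Chapter 3]{Gl}}]\label{thm:rok}
If $F\subset C$ are factors, then as a measure space over $\Omega_F$ the space $\Omega_C$ is isomorphic to $\Omega_F\times I$ with a product measure. Here $I$ is either nonatomic or a finite set with the uniform measure.
\end{theorem}

We say accordingly that $F$ has \emph{infinite index} or \emph{index $|I|$} in $C$.

\begin{notation}
Function spaces are real. $P_F$ is conditional expectation on $F$, regarded as an orthogonal projection in $L^2(\mu)$, and $\|\cdot\|$ is the $L^2$ norm. A \emph{coupling} is a probability measure on $\Omega\times\Omega$ with both marginals $\mu$. The relatively independent coupling over $F$ is written $\lambda_F$, so that
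\[
\int f(x)g(x')\,d\lambda_F(x,x')=\ip{P_Ff}{g}.
\]
\end{notation}

\begin{lemma}\label{lem:pinsker}
If $C$ splits, then $\Pi(C)=C$. Hence $\Pi(Y)\subset C$ for every factor $Y\subset C$.
\end{lemma}

\begin{proof}
Let $A=C\otimes B$, where $B$ is generated by the independent process $(b_n)$. Let $\alpha$ be a finite partition with $h(T,\alpha|C)=0$. Then $h(T^k,\alpha|C)=0$ for all $k\geq1$. Given $\delta>0$, choose $m$ and a finite partition $\beta$, measurable for $C\vee\sigma(b_{-m},\dots,b_m)$, with $H(\alpha|\beta)+H(\beta|\alpha)<\delta$. For $k>2m$ the partitions $T^{kn}\beta$ are conditionally independent over $C$, so $H(\beta|C)=h(T^k,\beta|C)\le H(\beta|\alpha)$. Thus $H(\alpha|C)<\delta$ for every $\delta$.
\end{proof}

\begin{lemma}\label{lem:mix}
Suppose $C$ splits, $f,g\in L^2$ and $P_Cf=0$. Then the conditional expectation of $(f\circ T^n)g$ on $C$ tends to $0$ in $L^1$ as $n\to\infty$.
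\end{lemma}

\begin{proof}
Write $A=C\otimes B$ with $B$ Bernoulli. The $L^1$ norm in question is at most $\|f\|\|g\|$. By bilinearity and density we may take $f=cv$ and $g=c'v'$, where $c,c'\in L^\infty(C)$, $v,v'\in L^\infty(B)$ and $\int v=0$. The claim then follows because $B$ is mixing.
\end{proof}

\begin{lemma}\label{lem:usc}
Let $F,C$ be factors, $f\in L^2$ and $\delta>0$. Then
$\{\ph\in G:\|P_{F\cap\ph C}f\|<\delta\}$ is open, and $\{\ph\in G:F\vee\ph C=A\}$ is a $G_\delta$.
\end{lemma}

\begin{proof}
The map $\ph\mapsto P_{\ph C}$ is strongly continuous. By von Neumann's theorem on alternating projections,
\[
\|P_{F\cap\ph C}f\|=\inf_k\|(P_FP_{\ph C})^kf\|,
\]
which is an infimum of continuous functions of $\ph$. The distance from $g\in L^2$ to $L^2(F\vee\ph C)$ is also such an infimum, namely that of $\|g-\sum_i a_i\,(c_i\circ\ph^{-1})\|$ over finite families $a_i\in L^\infty(F)$, $c_i\in L^\infty(C)$. So it vanishes on a $G_\delta$. Let $g$ run through a countable dense set.
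\end{proof}

\section{Definitions of the swaps and the random sets}\label{sec:def}

\begin{defn}\label{defn:swap}
Suppose $A=W\otimes B\otimes B'$, where $B$ and $B'$ are generated by nontrivial independent processes $b_n=b_0\circ T^n$ and $b'_n=b'_0\circ T^n$ with the same law. We identify a point $x$ with $(\pi_Wx,(b_n(x),b'_n(x))_{n\in\ZZ})$. For $E\in W$, the \emph{swap} $\ph_E$ leaves $\pi_Wx$ alone and exchanges $b_n(x)$ with $b'_n(x)$ at exactly those times $n$ for which $T^nx\in E$. We call $W$ the \emph{base} of the swap.
\end{defn}

On each fiber over $\Omega_W$ the swap permutes independent identically distributed coordinates, so it preserves $\mu$. It commutes with $T$ and is its own inverse. Thus $\ph_E\in G_W$.

\begin{defn}\label{defn:VS}
Call a function $v(b,b')$ even if $v(b',b)=v(b,b')$, and odd if $v(b',b)=-v(b,b')$. For a finite set $S\subset\ZZ$, let $V_S$ be the closed span of the functions
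\[
c\prod_{n\in I}v_n(b_n,b'_n).
\]
Here $c\in L^\infty(W)$, $I\supset S$ is finite, and $v_n$ is bounded, odd for $n\in S$ and even for $n\in I\setminus S$.
\end{defn}

$L^2(\mu)$ is the orthogonal sum of the spaces $V_S$, and
\begin{equation}\label{eq:sign}
g(\ph_Ex)=g(x)\prod_{n\in S}\bigl(1-2\cdot 1_E(T^nx)\bigr)\qquad(g\in V_S).
\end{equation}
In particular $\ph_E$ tends to the identity as $\mu(E)\to0$.

\begin{defn}\label{defn:random}
Let $Z$ be an aperiodic factor and let $0<\eps<1$. Fix increasing finite Borel partitions $\alpha_1,\alpha_2,\dots$ of $\Omega_Z$ that separate points. Select each atom of $\alpha_j$ independently with probability $\eps$, and let $E_j\in Z$ be the preimage of the union of the selected atoms. We call the $E_j$ the \emph{random sets of density $\eps$ in $Z$}. The symbol $\EE$ always means expectation over this selection.
\end{defn}

\begin{co}\label{co:random}
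We need two properties of the random sets. First, $\EE\mu(E_j)=\eps$, so $\mu(E_j)<2\eps$ with probability at least $1/2$. Second, suppose $x_1,\dots,x_k$ have distinct images in $\Omega_Z$. Then for all large $j$ the events $\{x_i\in E_j\}$ are independent, each with probability $\eps$.
\end{co}

\begin{defn}\label{defn:sep}
A factor $Z$ \emph{separates} a coupling $\theta$ if, for $\theta$-almost every $(x,x')$, the points $\pi_Zx$ and $\pi_Zx'$ lie on different orbits.
\end{defn}

\begin{lemma}\label{lem:avg}
In the setting of \dref{swap}, let $Z\subset W$ be an aperiodic factor and let $F$ be a factor such that $Z$ separates $\lambda_F$. Let $E_j$ be the random sets of density $\eps$ in $Z$. Then for every $g\in V_S$,
\[
\EE\,\bigl\|P_F\bigl(g\circ\ph_{E_j}-(1-2\eps)^{|S|}g\bigr)\bigr\|^2\longrightarrow0\qquad(j\to\infty).
\]
\end{lemma}

\begin{proof}
Put $t_j(x)=\prod_{n\in S}(1-2\cdot1_{E_j}(T^nx))-(1-2\eps)^{|S|}$. By \eqref{eq:sign} the quantity to be estimated is
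\[
\int g(x)g(x')\,\EE[t_j(x)t_j(x')]\,d\lambda_F(x,x').
\]
For almost every pair, the $2|S|$ points $T^n\pi_Zx$, $T^n\pi_Zx'$ with $n\in S$ are distinct. So for large $j$ the variables $t_j(x)$ and $t_j(x')$ are independent with mean $0$. Since $|t_j|\le2$ and $g(x)g(x')$ is integrable, dominated convergence applies.
\end{proof}

\begin{co}
INTUITIVE IDEA: Suppose $F$ cannot tell which orbit of $Z$ we are on. Then to $F$ the swap looks as if its times were chosen by fresh coin tosses, and it acts like the usual noise operator of Fourier analysis on $\{-1,1\}^n$, with eigenvalues $(1-2\eps)^{|S|}$. If the swap looks like this from both sides, a function that is carried exactly from one side to the other should be insensitive to noise. The difficulty is to find $Z$. If $F$ has finite index, no factor at all separates $\lambda_F$, and we will first have to cut $F$ down.
\end{co}

\section{Proof that a separating factor exists}\label{sec:sep}

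\begin{lemma}\label{lem:sep}
Let $A=W\otimes Z$, with $W$ aperiodic and $Z$ a nontrivial Bernoulli factor. Let $\theta$ be a coupling that $A$ separates. Then there is a Bernoulli factor $\tilde Z$ that separates $\theta$ and satisfies $A=W\otimes\tilde Z$.
\end{lemma}

\begin{proof}
By \tref{orn} we can write $Z=B\otimes B'$ as in \dref{swap}. Put $z_n=(b_n,b_n')$. Choose positive numbers $p_m$, $m\in\ZZ$, with sum $1$, and let
\[
\theta'=\sum_mp_m\,(T^m\times\mathrm{id})_*\theta.
\]
This is a coupling that gives the diagonal measure $0$. For $E\in W$ let
\[
N(E)=\theta'\{(x,x'):z_n(\ph_Ex)=z_n(\ph_Ex')\text{ for all }n\}.
\]
If $N(E)=0$, then $\tilde Z=\ph_EZ$ has the required properties.

The sets of $W$ modulo null sets form a complete metric space with distance $\mu(E\Delta E')$. If we require equality only for $n$ in a finite set $I$, we get a function of $E$ with Lipschitz constant at most $2|I|$. The infimum of these functions is $N$, so each set $\{N<\delta\}$ is open. By Baire's theorem it is enough to show that these sets are dense.

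Fix $E\in W$ and $0<\eps<1$, and let $E_j$ be the random sets of density $\eps$ in $W$. We claim that
\begin{equation}\label{eq:N}
\EE N(E\Delta E_j)\to0.
\end{equation}
For $\theta'$-almost every pair we have $x\ne x'$, the points $w=\pi_Wx$ and $w'=\pi_Wx'$ are not periodic, and $J=\{n:b_n(x)\ne b'_n(x)\}$ is infinite. Fix such a pair, and let $q_j$ be the probability that $\ph_{E\Delta E_j}x$ and $\ph_{E\Delta E_j}x'$ have the same $z$ sequence.

If $w=w'$, then $x$ and $x'$ have different $z$ sequences, and the same exchanges are made in both. So $q_j=0$.

Suppose $w\ne w'$. Each pair $\{T^nw,T^nw'\}$ meets the corresponding pair for at most two other values of $n$. So for every $k$ we can choose $k$ times $n\in J$ whose pairs are disjoint. At each of these times, agreement after the swap is possible for at most one value of the parity of $1_{E_j}(T^nx)+1_{E_j}(T^nx')$. For large $j$ these $k$ parities are independent, and each takes either value with probability at most $1-2\eps(1-\eps)$. Hence $\limsup q_j\le(1-2\eps(1-\eps))^k$ for every $k$.

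In both cases $q_j\to0$, and \eqref{eq:N} follows by dominated convergence. By \coref{random}, for large $j$ some realization has both $\mu(E_j)<2\eps$ and $N(E\Delta E_j)<\delta$. This proves density.
\end{proof}

The next two lemmas deal with factors of finite index.

\begin{lemma}\label{lem:commute}
Let $F$ be a factor and $C$ a splitting factor. If $F\cap C$ has finite index in $C$, then $P_F$ and $P_C$ commute.
\end{lemma}

\begin{proof}
Put $R=(1-P_C)P_F$. This operator commutes with composition by $T$ and with multiplication by functions in $L^\infty(F\cap C)$. Let $f\in L^\infty(C)$. By \tref{rok} there is a partition $Q_1,\dots,Q_l$ such that for every $n$
\[
f\circ T^n=\sum_{i=1}^l a_{n,i}1_{Q_i},\qquad a_{n,i}\in L^\infty(F\cap C),\quad |a_{n,i}|\le\|f\|_\infty .
\]
Therefore
\begin{align*}
\|Rf\|^2=\|(Rf)\circ T^n\|^2&=\sum_i\ip{(Rf)\circ T^n}{a_{n,i}R1_{Q_i}}\\
&\le\|f\|_\infty\sum_i\bigl\|P_C\bigl(((Rf)\circ T^n)\,R1_{Q_i}\bigr)\bigr\|_1 .
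\end{align*}
Since $P_CRf=0$, the right side tends to $0$ by \lref{mix}. Thus $Rf=0$. So $L^2(C)$ is invariant under the self-adjoint operator $P_F$, which is the assertion.
\end{proof}

\begin{lemma}\label{lem:index}
Let $F$ be a proper factor and $W$ a proper splitting factor. There are Bernoulli factors $Z$ and $Z'$, with $Z$ nontrivial and $A=W\otimes Z\otimes Z'$, such that $F\cap(W\vee Z)$ has infinite index in $W\vee Z$.
\end{lemma}

\begin{proof}
If $F$ has infinite index in $A$, take $Z'$ trivial. So suppose $F$ has finite index $k$. Then $k\ge2$. Since $A$ is nonatomic, so is $F$, and hence $F$ is aperiodic. Let $\theta$ be the law of a uniformly chosen ordered pair of distinct points in a random fiber over $\Omega_F$. Because $F$ is aperiodic, distinct points of a typical fiber lie on different orbits. So $A$ separates $\theta$. The operator $\Lambda=(kP_F-1)/(k-1)$ satisfies
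\[
\ip{\Lambda f}{g}=\int f(x)g(x')\,d\theta(x,x').
\]

By \tref{orn} write $A=W\otimes Z_0\otimes B\otimes B'$, where the last three factors are nontrivial Bernoulli factors and $B,B'$ are as in \dref{swap}. By \lref{sep}, applied with $W\otimes B\otimes B'$ in place of $W$, we may assume that $Z_0$ separates $\theta$. Use the swaps of $B$ and $B'$ with base $W\vee Z_0$, and for $E\in Z_0$ put
\[
C_E=\ph_E(W\vee Z_0\vee B).
\]
With $Z=\ph_E(Z_0\vee B)$ and $Z'=\ph_EB'$ we have $C_E=W\otimes Z$ and $A=C_E\otimes Z'$. So we are done unless $F\cap C_E$ has finite index in $C_E$ for every $E\in Z_0$. Assume that it does. By \lref{commute}, $\Lambda$ commutes with every $P_{C_E}$.

Consider the functions
\begin{equation}\label{eq:g}
g=c\prod_{n\in S}v_n(b_n),
\end{equation}
where $c\in L^\infty(W\vee Z_0)$, $S$ is finite and nonempty, and each $v_n(b_n)$ is bounded with mean $0$. Their closed span is $L^2(C_\emptyset)\ominus L^2(W\vee Z_0)$. Over its base, $C_E$ records $b_n$ when $T^nx\notin E$ and records $b'_n$ when $T^nx\in E$. Hence
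\begin{equation}\label{eq:PE}
(P_{C_E}g)(x)=g(x)\prod_{n\in S}1_{\Omega\setminus E}(T^nx).
\end{equation}

Fix a bounded nonzero $f=v(b_0)$ with mean $0$. Then $P_{C_\emptyset}f=f$ and $P_{C_\Omega}f=0$, and by commutation the same two equations hold for $\Lambda f$. Since $C_\Omega\supset W\vee Z_0$, it follows that $\Lambda f$ lies in the closed span of the functions \eqref{eq:g}.

For any such $g$, commutation also gives
\[
\ip{\Lambda P_{C_E}f}{g}=\ip{\Lambda P_{C_E}f}{P_{C_E}g}.
\]
Write both sides as integrals against $\theta$, using \eqref{eq:PE}. Let $E=E_j$ be the random sets of density $1/2$ in $Z_0$, take expectations, and let $j\to\infty$. For $\theta$-almost every pair, the points $x$ and $T^nx'$, $n\in S$, have distinct images in $\Omega_{Z_0}$. By \coref{random} and dominated convergence we get
\[
2^{-1}\ip{\Lambda f}{g}=2^{-1-|S|}\ip{\Lambda f}{g}.
\]
So $\ip{\Lambda f}{g}=0$ for all such $g$, and therefore $\Lambda f=0$. This says that $P_Ff=f/k$, which is impossible because $P_F$ is a projection and $k\ge2$.
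\end{proof}

\begin{theorem}\label{thm:key}
Let $F$ be a proper factor and $W$ a proper aperiodic splitting factor. There are Bernoulli factors $Z$ and $Z'$, with $Z$ nontrivial and $A=W\otimes Z\otimes Z'$, such that $Z$ separates $\lambda_{F\cap(W\vee Z)}$.
\end{theorem}

\begin{proof}
Take $Z,Z'$ from \lref{index} and put $F'=F\cap(W\vee Z)$. The conditional measures of $\Omega_{W\vee Z}$ over $\Omega_{F'}$ are nonatomic, and orbits are countable. So $W\vee Z$ separates $\lambda_{F'}$. Apply \lref{sep} inside $W\vee Z$ and replace $Z$ by the resulting $\tilde Z$. This changes neither $W\vee Z$ nor $F'$.
\end{proof}

\section{Proof that $F$ and $\ph C$ have the smallest possible intersection}\label{sec:int}

It is convenient at first to keep $C$ fixed and move $F$. We remove one Bernoulli piece of $C$ from the intersection at a time.

\begin{lemma}\label{lem:dense}
Let $A=D\otimes B\otimes B'\otimes B''$, where $B,B',B''$ are nontrivial Bernoulli factors and $h(B)=h(B')$. Put $C=D\vee B$. Let $F$ be a proper factor, let $f\in L^2(C)\ominus L^2(D)$ and let $\delta>0$. Then every neighborhood of the identity in $G_D$ contains a $\psi$ with $\|P_{\psi F\cap C}f\|<\delta$.
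\end{lemma}

\begin{proof}
The factor $W=D\vee B\vee B'$ is proper and aperiodic, and it splits. Take $Z,Z'$ from \tref{key} and put $F'=F\cap(W\vee Z)$, so that $Z$ separates $\lambda_{F'}$. The factor $Z$ separates $\lambda_C$ too. Indeed $Z$ is independent of $C$, so under $\lambda_C$ the points $\pi_Zx$ and $\pi_Zx'$ are independent with a nonatomic law.

Use the swaps of $B$ and $B'$ with base $D\vee Z\vee Z'$, and the corresponding spaces $V_S$. For $E\in Z$ put
\[
I_E=\ph_EF\cap C,\qquad Uu=u\circ\ph_E .
\]
The operator $U$ is unitary and self-adjoint. Since $E\in Z$, it preserves $L^2(W\vee Z)$. So
\begin{equation}\label{eq:both}
u\in L^2(I_E)\quad\text{implies}\quad u\in L^2(C)\ \text{ and }\ Uu\in L^2(F').
\end{equation}

Fix $0<\eps<1/2$, a nonempty finite $S$ and $g\in V_S$. Put $r=(1-2\eps)^{|S|}$ and $\xi=Ug-rg$. For every $u\in L^2$,
\begin{align*}
\ip ug=\ip{Uu}{Ug}&=\ip{Uu}{\xi}+r\ip{u}{Ug}\\
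&=\ip{Uu}{\xi}+r\ip u\xi+r^2\ip ug .
\end{align*}
Take the supremum over unit vectors $u\in L^2(I_E)$ and use \eqref{eq:both}. This gives
\[
(1-r^2)\,\|P_{I_E}g\|\le\|P_{F'}\xi\|+\|P_C\xi\|.
\]
The factors $F'$ and $C$ do not depend on $E$. Now let $E=E_j$ be the random sets of density $\eps$ in $Z$. By \lref{avg} the right side tends to $0$ in probability, and $r<1$. Hence
\begin{equation}\label{eq:prob}
\|P_{I_{E_j}}g\|\to0\quad\text{in probability.}
\end{equation}
Projections are linear contractions, so \eqref{eq:prob} extends to every $g$ orthogonal to $V_\emptyset$.

Apply this to $g=f-f\circ\ph_\Omega$. It is orthogonal to $V_\emptyset$, since every function in $V_\emptyset$ is invariant under $\ph_\Omega$. The function $f\circ\ph_\Omega$ lies in $L^2(D\vee B')\ominus L^2(D)$, which is orthogonal to $L^2(C)$. So $P_{I_E}g=P_{I_E}f$ for all $E$.

By \eqref{eq:prob} and \coref{random}, there is an $E\in Z$ with $\mu(E)<2\eps$ and $\|P_{I_E}f\|<\delta$. If $\eps$ is small enough, $\psi=\ph_E$ lies in the given neighborhood.
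\end{proof}

\begin{proof}[Proof of \tref{generic}]
Write $A=C\otimes B^*$, with $B^*$ a nontrivial Bernoulli factor. For each $m\geq1$, \tref{austin} gives $C=D_m\otimes B_m$ with $B_m$ Bernoulli, $Y\subset D_m$ and $h(D_m|Y)<1/m$. We claim that
\begin{equation}\label{eq:Dm}
\ph F\cap C\subset D_m\quad\text{for a residual set of }\ph\in G_Y.
\end{equation}
This is clear if $B_m$ is trivial. Otherwise use \tref{orn} to write $B_m$ as an independent join of finitely or countably many nontrivial Bernoulli factors $B_{m,i}$, each of entropy less than $h(B^*)$. Put
\[
D_{m,i}=D_m\vee\bigvee_{l\ne i}B_{m,l}.
\]
On $L^2(C)$ the projection $P_{D_{m,i}}$ integrates out $B_{m,i}$. A function fixed by all these projections is $D_m$ measurable, so $\bigcap_iD_{m,i}=D_m$.

Fix $i$. We can write $B^*=B'\otimes B''$ with both factors nontrivial Bernoulli and $h(B')=h(B_{m,i})$. So \lref{dense} applies with $D=D_{m,i}$ and $B=B_{m,i}$. For $f\in L^2(C)\ominus L^2(D_{m,i})$ and $\delta>0$, consider
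\[
\{\ph\in G_Y:\|P_{\ph F\cap C}f\|<\delta\}.
\]
This set is open by \lref{usc}. It is also dense: given $\ph_0\in G_Y$, apply \lref{dense} to the proper factor $\ph_0F$ and take $\ph=\psi\ph_0$, noting that $G_{D_{m,i}}\subset G_Y$. Intersect these sets over a countable dense set of $f$, over rational $\delta>0$, and over $i$. This proves \eqref{eq:Dm}.

The factor $\bigcap_mD_m$ has entropy $0$ relative to $Y$. Hence $\ph F\cap C\subset\Pi(Y)$ for a residual set of $\ph\in G_Y$. Every element of $G_Y$ maps $\Pi(Y)$ onto itself, and inversion is a homeomorphism of $G_Y$. So $F\cap\ph C\subset\Pi(Y)$ for a residual set of $\ph$. Finally $\Pi(Y)\subset\ph C$ by \lref{pinsker}, and the theorem follows.
\end{proof}

\begin{proof}[Proof of \tref{char}]
If $Y=C_1\cap C_2$ and both $C_i$ split, then $\Pi(Y)\subset Y$ by \lref{pinsker}.

Conversely let $\Pi(Y)=Y$. If $Y=A$, take $C_1=C_2=A$. Otherwise $h(A|Y)>0$, and \tref{austin} gives $A=D\otimes B$ with $Y\subset D$ and $B$ a nontrivial Bernoulli factor. Write $B=B_1\otimes B_2$ with both factors nontrivial Bernoulli, and put $C=D\vee B_1$. Then $C$ splits and $Y\ne C\ne A$. By \tref{generic} with $F=C$, the set
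\[
\mathcal R=\{\ph\in G_Y:C\cap\ph C=Y\}
\]
is residual, and in particular nonempty.

The identity is not in $\mathcal R$, so it is not isolated, and therefore the group $G_Y$ has no isolated points. The set of pairs $(\ph,\psi)$ with $\ph^{-1}\psi\in\mathcal R$ is residual in $G_Y\times G_Y$. Mycielski's theorem \cite[Theorem 19.1]{Ke} says that a residual subset of the square of a nonempty perfect Polish space contains all pairs of distinct points of some Cantor set. For distinct $\ph,\psi$ in that Cantor set, $\ph C\cap\psi C=Y$. These factors are distinct because $\ph C\neq Y$.
\end{proof}

\section{Proof that the two factors can generate $A$}\label{sec:gen}

A small perturbation can destroy the equation $F\vee C=A$. We protect it by moving $C$ only over factors $D$ that already satisfy $F\vee D=A$. The first lemma is a weak form of the relative generator theorem (see \cite{Se} for much stronger statements). We include its short proof.

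\begin{lemma}\label{lem:gen}
If $F\subset F_1$ are factors and $h(F_1|F)<\eta$, there is a factor $R$ with $h(R)<\eta$ and $F\vee R=F_1$.
\end{lemma}

\begin{proof}
We work inside $F_1$. If it is not aperiodic, it has entropy $0$ and we take $R=F_1$. So assume it is aperiodic. Write $(\alpha)_T$ for the factor generated by a partition $\alpha$. Choose increasing finite partitions $\alpha_1,\alpha_2,\dots$ that generate $F_1$, and let $\alpha_0$ be trivial. Then
\[
h(F_1|F)=\sum_{k\ge1}h\bigl(T,\alpha_k\,|\,F\vee(\alpha_{k-1})_T\bigr).
\]
So it is enough to prove the following. Given a finite partition $\alpha$, a factor $D$ and $\delta>0$, there is a finite partition $\beta$ with $H(\beta)<h(T,\alpha|D)+\delta$ such that $\alpha$ is measurable for $D\vee(\beta)_T$. We then apply this to each term of the sum, with errors of small total, and let $R$ be generated by all the resulting partitions.

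Take $N$ large and let $\gamma=\bigvee_{n=0}^NT^{-n}\alpha$. At each point, list the atoms of $\gamma$ in decreasing order of conditional probability given $D$, breaking ties by a fixed rule. Let $r(x)\ge1$ be the position in this list of the atom containing $x$. That atom has conditional probability at most $1/r(x)$, so $\int\log r\,d\mu\le H(\gamma|D)$.

By aperiodicity there is a set $M$ of positive measure all of whose return times are $N$ or $N+1$. The sets $T^iM$, $0\le i<N$, are disjoint. Replacing $M$ by one of them, we have $\mu(M)\le1/N$ and $\int_M\log r\,d\mu\le H(\gamma|D)/N$. Let $\beta$ be the partition into level sets of $r1_M$. Together, $D$ and $(\beta)_T$ determine the visits to $M$ and the atom of $\gamma$ at each visit. Hence they determine $\alpha$.

Let $L=\sum_{i\le|\alpha|^{N+1}}1/i$, so that $L=O(N)$. Compare the law of $r1_M$ with the probability vector $q_0=1-1/N$, $q_i=1/(NLi)$. Gibbs' inequality gives
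\[
H(\beta)\le-\log(1-1/N)+\frac{\log(NL)}N+\frac{H(\gamma|D)}N .
\]
The right side tends to $h(T,\alpha|D)$ as $N\to\infty$.
\end{proof}

\begin{lemma}\label{lem:shrink}
Let $Y\subset F\subset C$ be factors and let $\eta>0$. There is a factor $D\supset Y$ that splits in $C$ and satisfies
\[
F\vee D=C,\qquad h(F\cap D|Y)<\eta,\qquad h(D|Y)\le h(C|F)+\eta .
\]
\end{lemma}

\begin{proof}
By \tref{austin}, $C=F_1\otimes B$ with $B$ Bernoulli, $F\subset F_1$ and $h(F_1|F)<\eta/2$. By \lref{gen}, $F_1=F\vee R$ with $h(R)<\eta/2$. Apply \tref{austin} again, to $Y\vee R\subset F_1$. We get $F_1=R'\otimes B'$ with $B'$ Bernoulli, $Y\vee R\subset R'$ and $h(R'|Y)<\eta$.

Put $D=R'\otimes B$. Then $C=D\otimes B'$, and $F\vee D\supset F\vee R\vee B=C$. Since $B$ is independent of $F_1$, we have $F\cap D\subset F_1\cap D=R'$. Finally $h(D|Y)=h(R'|Y)+h(B)$, and $h(B)=h(C|F_1)\le h(C|F)$.
\end{proof}

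\begin{proof}[Proof of \tref{comp}]
At least one value of $s$ is allowed in the statement, because $h(A|F)<h(A|Y)$ whenever the latter is finite. Fix such an $s$. Choose $\eta>0$ with $\eta<h(F|Y)$ and, if $s$ is finite, with $h(A|F)+\eta<s$. Apply \lref{shrink} to $Y\subset F\subset A$, and call the result $D_1$. It is proper because $h(F\cap D_1|Y)<h(F|Y)$. So $A=D_1\otimes B$ with $B$ a nontrivial Bernoulli factor, and $h(D_1|Y)+h(B)=h(A|Y)$.

Write $B=B_1\otimes B_2$ with both factors Bernoulli. We take $h(B_1)=s-h(D_1|Y)$ if $s$ is finite, and $h(B_1)=h(B_2)$ if $s=\infty$. In both cases $B_2$ is nontrivial, and $C_0=D_1\vee B_1$ is a proper splitting factor with $h(C_0|Y)=s$.

Given $D_n$, apply \lref{shrink} to $Y\subset F\cap D_n\subset D_n$. We get a factor $D_{n+1}\supset Y$ that splits in $D_n$, with $(F\cap D_n)\vee D_{n+1}=D_n$ and $h(F\cap D_{n+1}|Y)<1/n$. Thus every $D_n$ splits, and
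\begin{equation}\label{eq:Dn}
F\vee D_n=A\ \text{ for all }n,\qquad\bigcap_n(F\cap D_n)\subset\Pi(Y).
\end{equation}
The groups $G_{D_n}$ increase with $n$. Let $G^*$ be the closure of their union. It is a closed subgroup of $G_Y$.

If $\ph\in G_{D_n}$, then $\ph C_0\supset D_n$, so $F\vee\ph C_0=A$. By \lref{usc} this equation holds on a dense $G_\delta$ subset of $G^*$.

Next let $f$ be orthogonal to $L^2(\Pi(Y))$ and let $\delta>0$. By \eqref{eq:Dn} and reverse martingale convergence, $\|P_{F\cap D_n}f\|<\delta$ for all large $n$. By \tref{generic} and \lref{pinsker}, $F\cap\ph C_0=F\cap D_n$ for a dense set of $\ph\in G_{D_n}$. So the open set
\[
\{\ph\in G^*:\|P_{F\cap\ph C_0}f\|<\delta\}
\]
contains a dense subset of $G_{D_n}$ for all large $n$, and is therefore dense in $G^*$. Intersecting over a countable dense set of $f$ and rational $\delta>0$, we find that $F\cap\ph C_0\subset\Pi(Y)$ on a residual subset of $G^*$.

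Choose $\ph$ in both residual sets and put $C=\ph C_0$. This factor splits, contains $Y$ and has $h(C|Y)=s$. It contains $\Pi(Y)$ by \lref{pinsker}. Hence $F\cap C=F\cap\Pi(Y)$ and $F\vee C=A$.
\end{proof}

\section{Proof that the range of entropies is exact}\label{sec:range}

In this section $T$ is $K$ and has finite entropy $h$. We use one more consequence of Thouvenot's relative theory \cite{Th}: in an ergodic system of finite entropy, a factor that is independent of a splitting factor is Bernoulli. A derivation of this statement is written out in \cite[Section 2.4]{Be}. The independence in the next lemma is known; see Berg \cite{Bg}.

\begin{lemma}\label{lem:end}
If $C$ splits and $h(F\vee C)=h(F)+h(C)$, then $F$ is independent of $C$ and is Bernoulli.
\end{lemma}

\begin{proof}
Let $\alpha$ be a finite partition in $F$, let $k\ge1$, and let $F_\alpha$ be the $T^k$ invariant $\sigma$-algebra generated by $\alpha$. Write $h_k$ for entropy under $T^k$. The hypothesis gives $h_k(F|C)=h_k(F)$, that is,
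\[
h_k(F_\alpha|C)+h_k(F|F_\alpha\vee C)=h_k(F_\alpha)+h_k(F|F_\alpha).
\]
All terms are finite, and each term on the left is at most the corresponding term on the right. So $H(\alpha|C)\ge h_k(F_\alpha|C)=h(T^k,\alpha)$. Since $T$ is $K$, we have $h(T^k,\alpha)\to H(\alpha)$ as $k\to\infty$. Thus $\alpha$ is independent of $C$. Now apply Thouvenot's result.
\end{proof}

\begin{proof}[Proof of \tref{range}]
(a) The values $h-h(F)<s<h$ occur by \tref{comp}. In the second case $C'$ splits, and we take $C=C'$.

Conversely let $C$ be as in the statement. Since $F\vee C=A$, we have $s\ge h-h(F)$. If $s=h$, then $C=\Pi(C)=A$ and $F\cap C=F$ is not trivial. If $s=h-h(F)$, then by \lref{end} $F$ is Bernoulli and $A=F\otimes C$.

(b) Let $C_1,C_2$ be as in the statement. Neither is Bernoulli, since $T$ is not, and in particular neither is trivial. Clearly $\max(a,b)\le c\le a+b$ and $c\le h$. If $c=a$, then $C_2\subset\Pi(C_1)=C_1$, which would make $C_2$ trivial. Likewise $c\ne b$. \lref{end} rules out $c=a+b$.

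Conversely suppose the inequalities hold. They force $a,b>0$. By Theorems \ref{thm:austin} and \ref{thm:orn} there is a splitting factor $A'$ of entropy $c$, and a factor $C_1$ of entropy $a$ that splits in $A'$. The transformation is $K$ on $A'$, and $c-a<b<c$. So \tref{comp}, applied inside $A'$, gives a factor $C_2$ of entropy $b$ that splits in $A'$, with $C_1\cap C_2$ trivial and $C_1\vee C_2=A'$. Both factors split in $A$.
\end{proof}

\section{Proof of the intersection theorem for amenable groups}\label{sec:am}

Let $(T^\gamma)_{\gamma\in\Gamma}$ be a free ergodic measure preserving action of a countably infinite amenable group on $(\Omega,A,\mu)$. Factors, splitting, the Pinsker algebra $\Pi$ and the group $G$ are defined as before. Call a factor \emph{free} if $\Gamma$ acts essentially freely on it. Every nontrivial Bernoulli factor is free. We need three known facts.
\\1) Bernoulli shifts over $\Gamma$ with equal entropy are isomorphic \cite{OW}.
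\\2) Every free ergodic action of $\Gamma$ has splitting factors of arbitrarily small entropy \cite{Au}.
\\3) Every splitting factor contains $\Pi$. This holds because the Pinsker algebra of a product is the product of the Pinsker algebras \cite{GTW}.

\begin{theorem}\label{thm:amen}
Let $F$ and $C$ be proper free factors, and suppose $C$ splits. Then $F\cap\ph C=F\cap\Pi$ for a residual set of $\ph\in G$. Consequently $\Pi$ is always the intersection of two splitting factors, and the action has completely positive entropy if and only if it has two splitting factors with trivial intersection.
\end{theorem}

\begin{proof}
The arguments from \tref{rok} through \lref{dense}, apart from \lref{pinsker}, use neither the order nor the commutativity of $\ZZ$, and none of them relies on \lref{pinsker}. In them, let times range over $\Gamma$, read ``free'' for ``aperiodic'' and ``with trivial stabilizer'' for ``not periodic'', and let $n\to\infty$ mean that $n$ leaves every finite set. Use 1) in place of \tref{orn}. Aperiodicity was deduced twice. For $W$ in \lref{dense}, freeness holds because $W$ contains a nontrivial Bernoulli factor. For $F$ in \lref{index}, freeness is now a hypothesis. So \lref{dense} holds for every proper free factor, and in particular for each $\ph_0F$.

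Now follow the proof of \tref{generic} with $Y$ trivial. Since $C$ is free, 2) supplies the factors $D_m$, and 3) replaces \lref{pinsker} in the last line. This proves the first assertion.

If the entropy is $0$, then $\Pi=A\cap A$. Otherwise 1) and 2) give $A=D\otimes B_1\otimes B_2$ with $B_1,B_2$ nontrivial Bernoulli factors. The first assertion, with $F=C=D\vee B_1$, gives $C\cap\ph C=\Pi$ for some $\ph$. Together with 3) this proves the rest.
\end{proof}

\begin{co}
Some hypothesis on $F$ is needed here that was not needed for $\ZZ$. Let $\Gamma=\ZZ\times\ZZ/2\ZZ$ act as a nontrivial Bernoulli shift, and let $F$ consist of the sets invariant under $\ZZ/2\ZZ$. Then $F$ is proper and $\Pi$ is trivial, but $F$ meets every nonatomic factor nontrivially.
\end{co}

\end{document}
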